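\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Mul}{\mathcal{M}}
\newcommand{\Ma}{\mathcal{M}(\mathcal{A})}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Finite dimensional quotients of corona algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

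\begin{abstract}
Let $\A$ belong to a certain family of simple, separable, non-unital AH-algebras of Villadsen type with a unique tracial state, and let $\gamma\in[0,\infty]$ be its rate of dimension growth. We prove the equivalence of:
\begin{enumerate}
\item[(i)] $\gamma>0$;
\item[(ii)] every finite dimensional C*-algebra is a quotient of $\Ma/\A$;
\item[(iii)] $\Ma$ has a character;
\item[(iv)] $\Ma$ is not nowhere scattered;
\item[(v)] $\Ma/\A$ is not purely infinite and simple;
\item[(vi)] $\A$ does not have strict comparison;
\item[(vii)] $\A$ is not $\Z$-stable.
\end{enumerate}
Thus the multiplier algebra of a C*-algebra that is both separable and simple can have a character, as Thiel and Vilalta suspected. The algebra can be chosen of stable rank at most two, or alternatively without tracial states. It follows that the separable quotients of coronas of simple separable C*-algebras are exactly the finite dimensional C*-algebras. Under the Continuum Hypothesis, every reduced product of a sequence of matrix algebras, for instance $\ell^\infty/c_0$, is a retract of such a corona.
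\end{abstract}

\maketitle

\section{Introduction}

The corona algebra $\Ma/\A$ of a simple, separable, non-unital C*-algebra $\A$ is usually expected to be highly noncommutative. The model case is the Calkin algebra, which is purely infinite and simple. Lin proved in \cite{Lin1} and \cite{Lin2} that for non-elementary $\A$ the corona has these two properties precisely when $\A$ has continuous scale. Kucerovsky and Perera \cite{KP}, and then Kucerovsky, Ng, and Perera \cite{KNP}, determined for several classes of regular simple algebras when the corona is purely infinite without necessarily being simple. In all these cases the corona has no abelian quotients, and it is natural to ask whether simplicity and separability of $\A$ already exclude them.

Thiel and Vilalta \cite{TV} call a C*-algebra \emph{nowhere scattered} if it has no elementary ideal-quotients. Every simple non-elementary C*-algebra is nowhere scattered, while an algebra with a character is not. In \cite[Examples 4.14 and 4.15]{TV} they gave two nowhere scattered algebras whose multiplier algebras have a character. One is separable but not simple: it is a direct sum of simple algebras built by Robert and R{\o}rdam \cite{RR}. The other goes back to Sakai \cite{Sakai} and is simple but not separable. Immediately after these examples they stated their suspicion that there is also one that is both separable and simple.

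Several results go in the opposite direction. Vilalta \cite{Vilalta} proved that the multiplier algebra of a $\sigma$-unital nowhere scattered algebra $\A$ is nowhere scattered if $\A$ has finite nuclear dimension, or real rank zero, or stable rank one and $k$-comparison.

The main goal of this paper is to confirm the suspicion of Thiel and Vilalta, and to determine all the separable quotients that the corona of a simple separable C*-algebra can have.

We work with non-unital AH-algebras $\A(s,d)$ that depend on two sequences of integers (Definition \ref{D:algebras}). They are variants of the algebras of Villadsen \cite{Villadsen}. The use of characteristic classes to obstruct the existence of elements in a simple inductive limit is due to him. It was applied to non-unital algebras by R{\o}rdam \cite{RordamStable}, and to the construction of characters on products and ultraproducts of simple algebras by Robert and R{\o}rdam \cite[Section 8]{RR}, which is the earlier work closest to ours.

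A multiplier of a direct sum is block diagonal, and so in the setting of \cite{RR} one can examine one summand at a time. A multiplier of a simple algebra connects different blocks, and all of these connections have to be removed simultaneously. We do this in Proposition \ref{P:invariant}. It shows that finitely many multipliers have a common finite dimensional invariant subspace, up to a perturbation from $\A$, in a suitable representation of $\A$. Compressing to these subspaces and passing to a limit produces representations of the corona of every finite dimension (Theorem \ref{T:finite dim}). If the Continuum Hypothesis is assumed, the compressions can be assembled into a homomorphism onto a reduced product of matrix algebras (Theorem \ref{T:CH}). No other result of the paper depends on that hypothesis.

The paper is organized as follows. Section 2 recalls what we need on multiplier algebras and on comparison. Section 3 contains a lemma on zeros of sections of vector bundles. In Section 4 we define the algebras $\A(s,d)$ and list their properties. In Section 5 we find invariant subspaces for their multipliers, and in Section 6 we use them to construct quotients of the corona. In Section 7 we prove our main result (Theorem \ref{T:main}) and derive the examples announced in the abstract.

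\section{Notations and preliminaries}

\subsection{Multiplier algebras and their quotients}
Ideals are closed and two-sided. An \emph{ideal-quotient} of $\B$ is an algebra $I/J$, where $J\subsetneq I$ are ideals of $\B$. A C*-algebra is \emph{elementary} if it is isomorphic to the compact operators on some nonzero Hilbert space. By \cite[Theorem 3.1]{TV}, $\B$ is nowhere scattered if and only if none of its ideal-quotients is elementary, and we take this as the definition. A \emph{character} is a nonzero *-homomorphism into $\C$. We write $\K$ for the compact operators on $\ell^2$, $\Z$ for the Jiang--Su algebra, and $\mathfrak c$ for the cardinality of the continuum.

If $\A$ is simple, then every nonzero ideal of $\Ma$ contains $\A$, because $\A$ is an essential ideal.

Pedersen \cite{Pedersen} proved that the corona of a $\sigma$-unital C*-algebra is an SAW*-algebra: for any two orthogonal positive elements $a,b$ there is a positive element $e$ with $ea=a$ and $eb=0$. The following consequence is well known.

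\begin{lemma}\label{L:separable quotient}
Let $\A$ be a $\sigma$-unital C*-algebra. Then every separable quotient of $\Ma/\A$ is finite dimensional.
\end{lemma}

\begin{proof}
An infinite dimensional quotient $\B$ contains a sequence $\{b_n\}$ of mutually orthogonal positive elements of norm one. For $S\subset\N$ set $a_S:=\sum_{n\in S}2^{-n}b_n$. Lift $a_S-a_{\N\setminus S}$ to a selfadjoint element of the corona, and apply Pedersen's theorem to its positive and negative parts. This yields $e_S\in\B$ with $e_Sb_n=b_n$ for $n\in S$ and $e_Sb_n=0$ for $n\notin S$. Then $\|e_S-e_{S'}\|\ge1$ for $S\ne S'$, so $\B$ is not separable.
\end{proof}

\subsection{Traces and comparison}
By a trace we mean a densely defined, lower semicontinuous tracial weight. Cuntz subequivalence is denoted by $\preceq$, and $d_\tau(a):=\lim_n\tau(a^{1/n})$ for $a\ge0$. We need strict comparison only for a simple algebra $\A$ whose traces are the multiples of a single bounded trace $\tau$. In that case it means that $a\preceq b$ whenever $a,b\in\A_+$ and $d_\tau(a)<d_\tau(b)$.

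Suppose that $\A$ has an increasing approximate identity of projections $\{e_n\}$. Then $\A$ has \emph{continuous scale} if for every $0\ne a\in\A_+$ there is an $N$ such that $e_m-e_n\preceq a$ for all $m>n\ge N$.

\begin{theorem}[\cite{Lin1}, \cite{Lin2}]\label{T:Lin}
Let $\A$ be a simple, $\sigma$-unital, non-unital, non-elementary C*-algebra with continuous scale. Then $\Ma/\A$ is purely infinite and simple.
\end{theorem}

The next facts are used only to close the cycle of implications in Theorem \ref{T:main}.

\begin{theorem}\label{T:Z facts}
\leavevmode
\begin{enumerate}
\item[(i)] \textup{(\cite{Toms}, \cite{Winter})} A simple, unital, non-elementary AH-algebra with slow dimension growth is $\Z$-stable.
\item[(ii)] \textup{(\cite[Section 3]{TW})} For separable C*-algebras, $\Z$-stability is invariant under stable isomorphism.
\item[(iii)] \textup{(\cite[Section 4]{RordamZ}, \cite{Haagerup})} A simple, exact, $\Z$-stable C*-algebra has strict comparison of positive elements by traces.
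\end{enumerate}
\end{theorem}

\section{Preliminaries on vector bundles}

All vector bundles are complex and carry a Hermitian metric. The fiber of $E$ at $y$ is $E(y)$, the direct sum of $g$ copies of $E$ is $E^{\oplus g}$, and $\underline{\C}$ is the trivial line bundle. We use the same symbol for a bundle on a product space and for its pull-back to a larger product.

The only topological input of the paper is the following standard Chern class computation (see \cite[\S14]{MS} for the facts used).

\begin{lemma}\label{L:zero}
Let $Y=\CP^{m_0}\times\CP^{m_1}\times\dots\times\CP^{m_q}$, let $\xi_i$ be the pull-back to $Y$ of the tautological line bundle of $\CP^{m_i}$, and let
\[
G=\underline{\C}^{\oplus g_0}\oplus\xi_1^{\oplus g_1}\oplus\dots\oplus\xi_q^{\oplus g_q}.
\]
If $M\in\N$ and $Mg_i\le m_i$ for $0\le i\le q$, then every continuous section of $\Hom(\xi_0,G)^{\oplus M}$ vanishes at some point of $Y$.
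\end{lemma}

\begin{proof}
Set $h_i:=c_1(\xi_i)$. The monomials $\prod_i h_i^{n_i}$ with $0\le n_i\le m_i$ form a basis of $H^*(Y;\mathbb Z)$, and all other monomials in the $h_i$ are zero. The top Chern class of $\Hom(\xi_0,G)^{\oplus M}$ is
\[
(-h_0)^{Mg_0}\prod_{i=1}^q(h_i-h_0)^{Mg_i}.
\]
In this class the basis element $\prod_{i=0}^qh_i^{Mg_i}$ has coefficient $\pm1$, so the class is nonzero. A bundle with a nowhere vanishing section has zero top Chern class.
\end{proof}

\section{A family of simple AH-algebras}

Fix two sequences of positive integers $s=\{s_n\}$ and $d=\{d_n\}$, and set
\[
X_n:=\prod_{i=1}^n\big(\CP^{d_i}\times\CP^{d_i}\big),\qquad
X:=\prod_{i=1}^\infty\big(\CP^{d_i}\times\CP^{d_i}\big).
\]
Let $\lambda_i$ and $\mu_i$ be the pull-backs of the tautological line bundle from the first and from the second copy of $\CP^{d_i}$ in the $i$-th factor. Bundles and sections over $X_n$ are also regarded as bundles and sections over $X$. Fix a sequence $\{z_n\}$ in $X$ all of whose tails are dense.

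\begin{definition}\label{D:algebras}
Let $W_n:=\C^{s_n}\otimes\mu_n$. Define bundles $E_n$ over $X_n$ by $E_1:=W_1$ and
\begin{equation}\label{e:E}
E_{n+1}:=E_n\oplus\big(E_n(z_n)\otimes\lambda_{n+1}\big)\oplus W_{n+1}.
\end{equation}
Let $\A_n$ be the C*-algebra of continuous sections of $\End(E_n)$ over $X_n$. Define $\varphi_n:\A_n\to\A_{n+1}$ by
\begin{equation}\label{e:phi}
\varphi_n(a)(y):=a(y)\oplus\big(a(z_n)\otimes1\big)\oplus0 .
\end{equation}
Then $\A=\A(s,d)$ is the inductive limit of the system $(\A_n,\varphi_n)$.
\end{definition}

The maps $\varphi_n$ are injective, and we identify $\A_n$ with its image in $\A$. Let $p_n\in\A_n$ be the projection onto $W_n$, let $e_n$ be the identity of $\A_n$, and set $e_0:=0$. The projections $p_n$ are mutually orthogonal and $e_n=p_1+\dots+p_n$. The sequence $\{e_n\}$ is an approximate identity of $\A$, and therefore
\begin{equation}\label{e:pk small}
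\lim_k\|ap_k\|=0\qquad\forall\,a\in\A .
\end{equation}

For $n\ge j$, let $F_{j,n}\subset E_n$ be the range of the projection $e_n-e_{j-1}\in\A_n$, and let $t_{j,n}$ be its rank. Set also $F_{j,j-1}:=0$ and $t_{j,j-1}:=0$. By (\ref{e:E}) and (\ref{e:phi}), for $n\ge j$,
\begin{align}
F_{j,n}&\cong F_{j,n-1}\oplus\lambda_n^{\oplus t_{j,n-1}}\oplus W_n,\label{e:F}\\
t_{j,n}&=2t_{j,n-1}+s_n=2^n\sum_{l=j}^n s_l2^{-l}.\label{e:t}
\end{align}
In particular, the rank of $E_n$ is $r_n:=t_{1,n}$.

\begin{proposition}\label{P:basic}
Let $\A=\A(s,d)$.
\begin{enumerate}
\item[(i)] $\A$ is a simple, separable, non-unital, non-elementary AH-algebra.
\item[(ii)] Up to a scalar multiple, $\A$ has a unique nonzero trace $\tau$. It can be normalized so that $\tau(p_n)=s_n2^{-n}$ for all $n$. Thus $\tau$ is bounded if and only if $\sum_ns_n2^{-n}<\infty$.
\item[(iii)] If $\dim X_n\le2r_n$ for all large $n$, then $\A$ has stable rank at most two.
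\end{enumerate}
\end{proposition}

\begin{proof}
(i) A nonzero ideal of $\A$ contains a nonzero element $a$ of some $\A_m$. Choose $n\ge m$ with $a(z_n)\ne0$. By (\ref{e:phi}), the image of $a$ in $\A_l$ vanishes nowhere when $l>n$, and hence it is full in $\A_l$. So the ideal is $\A$. The approximate identity $\{e_n\}$ is strictly increasing, so $\A$ is not unital. The rank of $p_1$ in $\A_n$ is $s_12^{n-1}$. Hence $p_1\A p_1$ is infinite dimensional and $\A$ is not elementary.

(ii) The formula
\[
\tau(a):=\sum_{l\ge n}2^{-l-1}\Tr\big(a(z_l)\big),\qquad a\in\A_n,
\]
is compatible with the maps $\varphi_n$ and gives $\tau(p_n)=s_n2^{-n}$. It extends by continuity to each corner $e_n\A e_n$, and then to a trace on $\A$ by $\tau(a):=\sup_n\tau(e_nae_n)$ for $a\in\A_+$.

Let $\sigma$ be any trace on $\A$. It is finite on projections, so on $\A_n$ it has the form $a\mapsto\int\Tr(a)\,d\nu_n$ for a finite measure $\nu_n$ on $X_n$. By (\ref{e:phi}), $\nu_n$ is the sum of the push-forward of $\nu_{n+1}$ and of the mass $\|\nu_{n+1}\|$ placed at the image of $z_n$. Hence $\|\nu_n\|=c\,2^{-n}$ for some constant $c$. Iterating this relation gives $\nu_n=c\sum_{l\ge n}2^{-l-1}\delta_{z_l}$. Thus $\sigma=c\tau$ on every $\A_n$, and therefore on every $e_n\A e_n$. By lower semicontinuity, $\sigma=c\tau$ on $\A_+$.

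(iii) By \cite[Theorem 7]{Nistor}, the stable rank of $\A_n$ is $\lceil\lfloor\dim X_n/2\rfloor/r_n\rceil+1$, which is at most two for large $n$. This bound passes to the inductive limit by \cite[Theorem 5.1]{Rieffel}.
\end{proof}

Since $\mu_k$ is a line bundle, the map $b\mapsto b\otimes1$ identifies $M_{s_k}$ with $\End(W_k(y))$ for every $y$. It also gives a unital embedding $\iota_k:M_{s_k}\to p_k\A_kp_k$. We obtain a unital injective *-homomorphism
\begin{equation}\label{e:Delta}
\Delta:\prod_kM_{s_k}\to\Ma,\qquad\Delta(\{b_k\}):=\sum_k\iota_k(b_k),
\end{equation}
where the series converges strictly. Notice that $\Delta(\{b_k\})\in\A$ if and only if $\|b_k\|\to0$.

\section{Invariant subspaces for multipliers}

Throughout this section $\A=\A(s,d)$. For $y\in X$, let $H_y$ be the Hilbert space completion of the increasing union $\bigcup_nE_n(y)$.

An element $a\in\A_m$ acts on $E_n(y)$ for every $n\ge m$ through its image in $\A_n$. By (\ref{e:phi}), $E_n(y)$ reduces the action on $E_{n+1}(y)$, and the two actions agree on $E_n(y)$. This defines a representation $\pi_y$ of $\A$ on $H_y$. It is nondegenerate, because $\pi_y(e_n)$ is the identity on $E_n(y)$. Hence it extends to a unital representation of $\Ma$, which we also denote by $\pi_y$.

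\begin{lemma}\label{L:continuity}
Let $x\in\Ma$ and $n\in\N$. Then the compressions of the operators $\pi_y(x)$ to the subspaces $E_n(y)$ form a continuous section of $\End(E_n)$ over $X$.
\end{lemma}

\begin{proof}
If $x\in\A_m$ for some $m\ge n$, we are compressing a continuous section of $\End(E_m)$ to the subbundle $E_n$. The case $x\in\A$ follows by taking uniform limits. In general, $x$ has the same compressions as $xe_n\in\A$.
\end{proof}

Let $w_k(y)$ be the projection of $H_y$ onto $W_k(y)$. Notice that $w_k(y)\le\pi_y(p_k)$. Define
\[
\psi_{k,y}:\Ma\to\End(W_k(y))=M_{s_k},\qquad\psi_{k,y}(x):=w_k(y)\pi_y(x)|_{W_k(y)}.
\]

\begin{lemma}\label{L:compressions}
The maps $\psi_{k,y}$ are unital, linear, *-preserving, and contractive. Furthermore:
\begin{enumerate}
\item[(i)] $y\mapsto\psi_{k,y}(x)$ is continuous for every $x\in\Ma$;
\item[(ii)] $\lim_k\sup_y\|\psi_{k,y}(a)\|=0$ for every $a\in\A$;
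\item[(iii)] $\psi_{k,y}(\Delta(\{b_l\}))=b_k$;
\item[(iv)] for all $x,x'\in\Ma$,
\[
\|\psi_{k,y}(x'x)-\psi_{k,y}(x')\psi_{k,y}(x)\|\le\|x'\|\,\|(1-w_k(y))\pi_y(x)w_k(y)\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence and (iv) hold for the compression of any unital representation. Item (i) follows from Lemma \ref{L:continuity}. Since $w_k(y)\le\pi_y(p_k)$, we have $\psi_{k,y}(x)=\psi_{k,y}(xp_k)$. Now (ii) follows from (\ref{e:pk small}), and (iii) follows from $\Delta(\{b_l\})p_k=\iota_k(b_k)$.
\end{proof}

The next proposition is the main step. The projection $1-e_{j-1}$ discards the first few blocks, so that the dimensions $d_i$ need to be large only in comparison with the rank of the remaining ones.

\begin{proposition}\label{P:invariant}
Let $j\le k$ and $N$ be positive integers such that
\begin{equation}\label{e:capacity}
Ns_kt_{j,i}\le d_i\qquad\forall\,i\ge k.
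\end{equation}
Then for every $x_1,\dots,x_N\in\Ma$ there is a $y\in X$ such that
\[
\pi_y\big((1-e_{j-1})x_l\big)W_k(y)\subset W_k(y)\qquad\text{for }1\le l\le N.
\]
\end{proposition}

\begin{proof}
For $n\ge k$ we have $W_k\subset F_{j,n}$. Let $G_n$ be the orthogonal complement of $W_k$ in $F_{j,n}$. The subspaces $G_n(y)$ increase with $n$. Since $\pi_y(1-e_{j-1})$ leaves $E_n(y)$ invariant and maps it onto $F_{j,n}(y)$, we have
\begin{equation}\label{e:range}
\pi_y(1-e_{j-1})H_y=W_k(y)\oplus\overline{\bigcup_nG_n(y)}.
\end{equation}
Let $\eta_{l,n}(y):W_k(y)\to G_n(y)$ be the restriction of $\pi_y((1-e_{j-1})x_l)$ to $W_k(y)$, followed by the orthogonal projection onto $G_n(y)$. By Lemma \ref{L:continuity}, $\eta_{l,n}$ is a continuous section of $\Hom(W_k,G_n)$ over $X$. Thus
\[
Z_n:=\{y\in X\mid\eta_{1,n}(y)=0,\dots,\eta_{N,n}(y)=0\}
\]
is a decreasing sequence of closed sets.

We claim that $Z_n\ne\emptyset$. Consider the factors of $X$ that carry $\mu_k$ and the bundles $\lambda_i,\mu_i$ for $k<i\le n$. Let these coordinates vary and fix all the others. This gives a subspace
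\[
Y\cong\CP^{d_k}\times\prod_{k<i\le n}\big(\CP^{d_i}\times\CP^{d_i}\big)
\]
of $X$. By (\ref{e:F}), the bundle $G_k\cong F_{j,k-1}\oplus\lambda_k^{\oplus t_{j,k-1}}$ is pulled back from coordinates that are constant on $Y$. Hence it is trivial over $Y$. Applying (\ref{e:F}) repeatedly, we get
\[
G_n|_Y\cong\underline{\C}^{\oplus(t_{j,k}-s_k)}\oplus\bigoplus_{k<i\le n}\big(\lambda_i^{\oplus t_{j,i-1}}\oplus\mu_i^{\oplus s_i}\big).
\]
The tuple $(\eta_{1,n},\dots,\eta_{N,n})$ is a section of
\[
\Hom(W_k,G_n)^{\oplus N}\cong\Hom(\mu_k,G_n)^{\oplus M},\qquad M:=Ns_k.
\]
By (\ref{e:t}) and (\ref{e:capacity}), we have $M(t_{j,k}-s_k)\le d_k$, and both $Mt_{j,i-1}$ and $Ms_i$ are at most $d_i$ for $i>k$. Therefore Lemma \ref{L:zero} applies with $\xi_0=\mu_k$, and the section vanishes at some point of $Y$. This proves the claim.

By the compactness of $X$ there is a $y\in\bigcap_nZ_n$. For this $y$, the subspace $\pi_y((1-e_{j-1})x_l)W_k(y)$ is orthogonal to every $G_n(y)$. By (\ref{e:range}) it is contained in $W_k(y)$.
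\end{proof}

\section{Quotients of $\Ma/\A$}

We first construct finite dimensional quotients.

\begin{theorem}\label{T:finite dim}
Let $\A=\A(s,d)$ and assume that one of the following holds:
\begin{enumerate}
\item[(a)] $\sum_ns_n2^{-n}<\infty$ and $\liminf_nd_n2^{-n}>0$;
\item[(b)] $\lim_nd_n/r_n=\infty$.
\end{enumerate}
Let $m\in\N$, and let $\U$ be a free ultrafilter on $\N$ containing $S:=\{k\mid s_k=m\}$. Then there is a surjective *-homomorphism $\rho_\U:\Ma\to M_m$ that vanishes on $\A$ and satisfies
\begin{equation}\label{e:rhoU}
\rho_\U(\Delta(\{b_k\}))=\lim_{k\to\U}b_k\qquad\forall\,\{b_k\}\in\prod_kM_{s_k}.
\end{equation}
\end{theorem}

\begin{proof}
Both hypotheses imply:
\begin{equation}\label{e:growth}
\text{for every $M$ there is a $j$ such that $Mt_{j,i}\le d_i$ for all large $i$.}
\end{equation}
In case (b), take $j=1$. In case (a), use that $t_{j,i}\le2^i\sum_{l\ge j}s_l2^{-l}$ by (\ref{e:t}), where the last sum tends to $0$ as $j\to\infty$.

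Let $\Lambda$ be the set of triples $\alpha=(\mathcal F,\eps,U)$, where $\mathcal F\subset\Ma$ is finite and nonempty, $\eps>0$, and $S\supset U\in\U$. It is directed by enlarging $\mathcal F$ and decreasing $\eps$ and $U$.

Given $\alpha$, set $N:=|\mathcal F|$ and choose $j$ by (\ref{e:growth}) for $M=Nm$. For every $x\in\mathcal F$ we have $e_{j-1}x\in\A$, and hence $\|e_{j-1}xp_k\|\to0$ by (\ref{e:pk small}). Since $U$ is infinite, we can choose $k=k_\alpha\in U$ so large that $k\ge j$, that (\ref{e:capacity}) holds, and that
\[
\|e_{j-1}xp_k\|\le\eps\qquad\forall\,x\in\mathcal F.
\]
Let $y=y_\alpha$ be the point given by Proposition \ref{P:invariant} for the elements of $\mathcal F$. Then for every $x\in\mathcal F$,
\begin{align*}
\|(1-w_k(y))\pi_y(x)w_k(y)\|&=\|(1-w_k(y))\pi_y(e_{j-1}x)w_k(y)\|\\
&\le\|e_{j-1}xp_k\|\le\eps.
\end{align*}
By Lemma \ref{L:compressions} (iv), the map $\psi_\alpha:=\psi_{k_\alpha,y_\alpha}:\Ma\to M_m$ satisfies
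\begin{equation}\label{e:almost mult}
\|\psi_\alpha(x'x)-\psi_\alpha(x')\psi_\alpha(x)\|\le\eps\|x'\|\qquad\forall\,x\in\mathcal F,\ x'\in\Ma.
\end{equation}

The linear contractions from $\Ma$ into $M_m$ form a compact set in the topology of pointwise convergence. Let $\rho_\U$ be a cluster point of the net $\{\psi_\alpha\}$. It is unital, linear, and *-preserving, and by (\ref{e:almost mult}) it is multiplicative.

The net $\{k_\alpha\}$ is eventually in every member of $\U$. In particular $k_\alpha\to\infty$, so $\rho_\U(\A)=0$ by Lemma \ref{L:compressions} (ii). For the same reason, (\ref{e:rhoU}) follows from Lemma \ref{L:compressions} (iii). Surjectivity follows from (\ref{e:rhoU}).
\end{proof}

\begin{corollary}\label{C:all finite dim}
Let $\A=\A(s,d)$ satisfy (a) or (b) of Theorem \ref{T:finite dim}, and assume that every positive integer occurs infinitely often in $s$. Then:
\begin{enumerate}
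\item[(i)] for every $m\in\N$, $\Ma/\A$ has at least $2^{\mathfrak c}$ mutually inequivalent irreducible representations of dimension $m$;
\item[(ii)] every finite dimensional C*-algebra is a quotient of $\Ma/\A$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) There are $2^{\mathfrak c}$ free ultrafilters containing the infinite set $\{k\mid s_k=m\}$. If $\U\ne\U'$ are two of them, choose $U\in\U\setminus\U'$. By (\ref{e:rhoU}), the projection $\sum_{k\in U}p_k$ is mapped to $1$ by $\rho_\U$ and to $0$ by $\rho_{\U'}$. So the two representations have different kernels.

(ii) The direct sum of finitely many mutually inequivalent finite dimensional irreducible representations maps onto the direct sum of their ranges.
\end{proof}

Next we consider quotients that are not finite dimensional. By Lemma \ref{L:separable quotient} they cannot be separable. We need to keep track of how large the set of points $y$ in Proposition \ref{P:invariant} is. For $x\in\Ma$ set
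\[
Z_k(x):=\{y\in X\mid\pi_y(x)W_k(y)\subset W_k(y)\}.
\]
This set is closed by Lemma \ref{L:continuity}.

\begin{definition}\label{D:large}
Let $k\ge1$ and $N\ge0$.
\begin{enumerate}
\item[(i)] A closed set $Y\subset X$ is $(k,N)$-large if $Y\cap Z_k(x_1)\cap\dots\cap Z_k(x_N)\ne\emptyset$ for all $x_1,\dots,x_N\in\Ma$. For $N=0$ this means that $Y\neq\emptyset$.
\item[(ii)] A sequence $\mathbf Y=\{Y_k\}$ of closed subsets of $X$ is admissible if there are integers $N_k\ge0$ such that $Y_k$ is $(k,N_k)$-large for every $k$ and $s_k^{-2}\log(1+N_k)\to\infty$.
\item[(iii)] $\mathbf Y'\le\mathbf Y$ means that $Y_k'\subset Y_k$ for all large $k$.
\end{enumerate}
\end{definition}

Since $Z_k(0)=X$, a $(k,N)$-large set is $(k,N')$-large for all $N'\le N$.

\begin{lemma}\label{L:admissible}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\mathbf Y$ be admissible and let $x\in\Ma$ with $\|x\|\le1$. Then there is an admissible $\mathbf Y'\le\mathbf Y$ such that $Y_k'\subset Z_k(x)$ for all large $k$ and
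\[
\lim_k\ \sup_{y,y'\in Y_k'}\|\psi_{k,y}(x)-\psi_{k,y'}(x)\|=0.
\]
\item[(ii)] If $\mathbf Y^1\ge\mathbf Y^2\ge\cdots$ are admissible, then there is an admissible $\mathbf Y$ with $\mathbf Y\le\mathbf Y^n$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $N_k$ be as in Definition \ref{D:large}. Since $N_k^{1/(4s_k^2)}\to\infty$, there are positive integers $q_k\to\infty$ such that
\[
c_k:=(2q_k+1)^{2s_k^2}\le\sqrt{N_k}\qquad\text{for all large }k.
\]
Fix such a $k$ and set $N_k':=\lfloor\sqrt{N_k}\rfloor-1$. Then $c_kN_k'+1\le N_k$.

By the usual volume estimate, the unit ball of $M_{s_k}$ is covered by at most $c_k$ closed balls of radius $1/q_k$. For each ball $B$ of this cover, set
\[
Y_B:=\{y\in Y_k\cap Z_k(x)\mid\psi_{k,y}(x)\in B\}.
\]
These sets are closed by Lemma \ref{L:compressions} (i), and they cover $Y_k\cap Z_k(x)$.

Suppose that none of them is $(k,N_k')$-large. For each $B$ choose $N_k'$ multipliers witnessing this. Together with $x$, they form a family of at most $c_kN_k'+1\le N_k$ multipliers whose sets $Z_k(\cdot)$ have no common point in $Y_k$. This contradicts that $Y_k$ is $(k,N_k)$-large. So we can take $Y_k':=Y_B$ for some $(k,N_k')$-large $Y_B$. On this set $\psi_{k,y}(x)$ varies by at most $2/q_k$.

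For the finitely many remaining $k$, set $Y_k':=Y_k$ and $N_k':=0$. Since $s_k^{-2}\log(1+N_k')\to\infty$, the sequence $\mathbf Y'$ is admissible.

(ii) Let the integers $N_k^n$ witness that $\mathbf Y^n$ is admissible. Choose $k_1<k_2<\cdots$ such that for all $k\ge k_n$,
\[
Y_k^n\subset Y_k^1\cap\dots\cap Y_k^{n}\qquad\text{and}\qquad\log(1+N_k^n)\ge ns_k^2.
\]
Set $Y_k:=Y_k^n$ for $k_n\le k<k_{n+1}$, and $Y_k:=X$ for $k<k_1$. Then $\mathbf Y$ has the required properties.
\end{proof}

The following proof is a recursion of length $\omega_1$, of the kind familiar from the construction of outer automorphisms of the Calkin algebra in \cite{PW}.

\begin{theorem}\label{T:CH}
Assume the Continuum Hypothesis. Let $s$ be any sequence of positive integers, and let $\mathcal R:=\prod_kM_{s_k}/\bigoplus_kM_{s_k}$. Then there is a sequence $d$ such that $\mathcal R$ is a retract of the corona of $\A=\A(s,d)$. More precisely, the embedding $\mathcal R\to\Ma/\A$ induced by $\Delta$ has a left inverse that is a unital *-homomorphism.
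\end{theorem}

\begin{proof}
Set $\bar s_i:=\max_{l\le i}s_l$ and $d_i:=r_i\,\bar s_i\,3^{i\bar s_i^{\,2}}$. This is legitimate because $r_i$ depends only on $s$. Then (\ref{e:capacity}) holds for every $k$ with $j=1$ and $N=3^{ks_k^2}$. By Proposition \ref{P:invariant}, the constant sequence $\mathbf Y^0:=\{X\}$ is admissible.

Since $\A$ is separable, $\Ma$ has cardinality $\mathfrak c=\aleph_1$. Enumerate its unit ball as $\{x_\alpha\mid\alpha<\omega_1\}$. We construct admissible sequences $\mathbf Y^\alpha$ for $\alpha<\omega_1$, with $\mathbf Y^\beta\le\mathbf Y^\alpha$ whenever $\alpha<\beta$. At a successor step, obtain $\mathbf Y^{\alpha+1}$ by applying Lemma \ref{L:admissible} (i) to $\mathbf Y^\alpha$ and $x_\alpha$. At a limit step, apply Lemma \ref{L:admissible} (ii) along an increasing cofinal sequence of ordinals.

Choose points $y_k^\beta\in Y_k^\beta$, and let $\Psi^\beta(x)\in\mathcal R$ be the class of the sequence $\{\psi_{k,y_k^\beta}(x)\}_k$. Each $\Psi^\beta:\Ma\to\mathcal R$ is unital, linear, and *-preserving. By Lemma \ref{L:compressions} (ii) and (iii), it vanishes on $\A$, and $\Psi^\beta\circ\Delta$ is the quotient map onto $\mathcal R$.

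If $\beta>\alpha$, then $y_k^\beta\in Y_k^{\alpha+1}\subset Z_k(x_\alpha)$ for all large $k$. By the choice of $\mathbf Y^{\alpha+1}$ and by Lemma \ref{L:compressions} (iv),
\begin{align*}
\Psi^\beta(x_\alpha)&=\Psi^{\alpha+1}(x_\alpha),\\
\Psi^\beta(x'x_\alpha)&=\Psi^\beta(x')\Psi^\beta(x_\alpha)\qquad\forall\,x'\in\Ma.
\end{align*}
The first identity shows that for every $x\in\Ma$, the value $\Psi^\beta(x)$ is the same for all sufficiently large $\beta<\omega_1$. Call this value $\rho(x)$. The map $\rho$ inherits all the listed properties of the maps $\Psi^\beta$, and it is multiplicative by the second identity. Hence it induces the required left inverse.
\end{proof}

In particular, under the Continuum Hypothesis, the corona of a simple separable AH-algebra can have $\ell^\infty/c_0$ as a quotient (take $s_k=1$). It can also have as a quotient a tracial ultraproduct of matrix algebras, which is a II$_1$ factor (take $s_k=k$).

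\section{Characterization of the coronas with a character}

We now combine the preceding results. For the algebras $\A(s,d)$ with bounded trace, $r_n$ is asymptotic to a constant multiple of $2^n$. Thus the number $\gamma$ below measures the growth of the dimensions relative to the ranks.

\begin{theorem}\label{T:main}
Let $\A=\A(s,d)$. Assume that every positive integer occurs infinitely often in $s$, that $\sum_ns_n2^{-n}<\infty$, and that the limit $\gamma:=\lim_nd_n2^{-n}$ exists in $[0,\infty]$. Then $\A$ is a simple, separable, non-unital AH-algebra with a unique tracial state, and the following are equivalent:
\begin{enumerate}
\item[(i)] $\gamma>0$;
\item[(ii)] every finite dimensional C*-algebra is a quotient of $\Ma/\A$;
\item[(iii)] $\Ma$ has a character;
\item[(iv)] $\Ma$ is not nowhere scattered;
\item[(v)] $\Ma/\A$ is not purely infinite and simple;
\item[(vi)] $\A$ does not have strict comparison;
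\item[(vii)] $\A$ is not $\Z$-stable.
\end{enumerate}
\end{theorem}

The existence of the examples depends only on the first two implications below. These use neither Theorem \ref{T:Lin} nor Theorem \ref{T:Z facts}.

\begin{proof}
The first assertion is Proposition \ref{P:basic}.

(i) $\Rightarrow$ (ii). By Corollary \ref{C:all finite dim}, since hypothesis (a) of Theorem \ref{T:finite dim} holds.

(ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv). The algebra $\C$ is finite dimensional and elementary.

(iv) $\Rightarrow$ (v). If $\Ma/\A$ is purely infinite and simple, then the only ideal-quotients of $\Ma$ are $\A$, $\Ma/\A$, and $\Ma$. None of these is elementary.

(v) $\Rightarrow$ (vi). Assume that $\A$ has strict comparison, and let $0\ne a\in\A_+$. Then $d_\tau(a)>0$ by simplicity, while for $m>n$,
\[
d_\tau(e_m-e_n)\le\sum_{l>n}s_l2^{-l},
\]
which tends to $0$ as $n\to\infty$. Thus $\A$ has continuous scale, and Theorem \ref{T:Lin} shows that (v) fails.

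(vi) $\Rightarrow$ (vii). By Theorem \ref{T:Z facts} (iii), since $\A$ is nuclear.

(vii) $\Rightarrow$ (i). Assume that $\gamma=0$. Then
\[
2^{-n}\dim X_n=4\sum_{i\le n}2^{i-n}\,(d_i2^{-i})\to0.
\]
The rank of $p_1$ in $\A_n$ is $s_12^{n-1}$. Hence the simple, unital, non-elementary AH-algebra $p_1\A p_1=\varinjlim p_1\A_np_1$ has slow dimension growth. It is stably isomorphic to $\A$ by \cite{Brown}. So $\A$ is $\Z$-stable by Theorem \ref{T:Z facts} (i) and (ii).
\end{proof}

\begin{corollary}\label{C:examples}
There is a simple, separable, non-unital AH-algebra $\A$ such that every finite dimensional C*-algebra is a quotient of $\Ma/\A$. In particular, $\Ma$ has a character. One can require in addition either one of the following:
\begin{enumerate}
\item[(i)] $\A$ has a unique tracial state and stable rank at most two;
\item[(ii)] $\A$ has no tracial state.
\end{enumerate}
\end{corollary}

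\begin{proof}
Let $v(n)$ be the exponent of $2$ in the prime factorization of $n$.

(i) Take $s_n:=1+v(n)$ and $d_n:=\lceil2^{n-3}\rceil$. Then Theorem \ref{T:main} applies with $\gamma=1/8$. For $n\ge3$ we have $\dim X_n=2^n+4$ and $r_n\ge2^n$. So Proposition \ref{P:basic} (iii) applies.

(ii) Take $s_n:=v(n)$ for even $n$, $s_n:=2^n$ for odd $n$, and $d_n:=nr_n$. Then Corollary \ref{C:all finite dim} applies under hypothesis (b). By Proposition \ref{P:basic} (ii), every nonzero trace of $\A$ is unbounded.
\end{proof}

Together with Lemma \ref{L:separable quotient}, this determines the separable quotients.

\begin{corollary}\label{C:separable quotients}
A separable C*-algebra is a quotient of the corona of some simple separable C*-algebra if and only if it is finite dimensional.
\end{corollary}

The multiplier algebra of a stable C*-algebra is properly infinite, and so it has no characters. It can nevertheless have elementary ideal-quotients.

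\begin{corollary}\label{C:stable}
There is a simple, separable, unital AH-algebra $\B$, with a unique tracial state and bounded dimension-rank ratio, such that the corona of $\B\otimes\K$ has an irreducible representation whose range contains the compact operators. In particular, $\Mul(\B\otimes\K)$ is not nowhere scattered.
\end{corollary}

\begin{proof}
Let $\A$ be the algebra of Corollary \ref{C:examples} (i), and set $\B:=p_1\A p_1$. For $n\ge3$ the dimension-rank ratio of $p_1\A_np_1$ is $(2^n+4)/2^{n-1}\le3$. By \cite{Brown}, $\B\otimes\K\cong\A\otimes\K$, and so $\B$ has a unique tracial state by Proposition \ref{P:basic} (ii).

Let $q\in\K$ be a rank one projection, and let $Q$ be the image of $1\otimes q$ in the corona $\mathcal D$ of $\A\otimes\K$. Then $Q\mathcal DQ\cong\Ma/\A$ has a character. An irreducible representation of a hereditary subalgebra is the compression of an irreducible representation of the whole algebra. Hence there is an irreducible representation $\pi$ of $\mathcal D$ for which $\pi(Q)$ has rank one. Then $\pi(\mathcal D)$ contains all the compact operators.
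\end{proof}

\begin{remark}
Corollary \ref{C:examples} provides the separable and simple example predicted in \cite{TV}. Part (i) also shows that the hypotheses in Vilalta's theorem \cite{Vilalta} cannot be replaced by simplicity, nuclearity, uniqueness of the trace, and stable rank at most two, even when all four are assumed. By Theorem \ref{T:main}, characters appear for every $\gamma>0$, however small. Thus within this family there is no intermediate behavior between a purely infinite simple corona and a corona with all finite dimensional quotients. Irregular ideal structure in the multiplier algebra of a simple separable algebra was found earlier by Kaftal, Ng, and Zhang \cite[Theorem 7.8]{KNZMin}. In their example, the smallest ideal properly containing the algebra differs from the ideal generated by the positive multipliers with continuous trace.
\end{remark}

\end{document}
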